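\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\mC}{{\mathbb C}}
\newcommand{\hgt}{\operatorname{ht}}

\title{Lusztig varieties and complexes of Bruhat intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
The Lusztig variety attached to an element $w$ of a Weyl group $W$
degenerates into a union of Richardson varieties. We prove that the
corresponding complex of Bruhat intervals is a disjoint union of
shellable balls, and we identify its boundary. This determines, for
every $w$, the M\"obius function considered by Knutson, Sanchez and
Sherman-Bennett, and expresses the $K$-class of the Lusztig variety as a
sum of Richardson classes with coefficients $\pm1$. When $w$ is a
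Coxeter element, the complex gives a subdivision of the
$W$-permutahedron. We prove that this subdivision is regular for all
Weyl groups, by means of a height function given by one formula in all
types.
\end{abstract}

\maketitle

\section*{Introduction}

Let $G$ be a semisimple group with Borel subgroup $B$, maximal torus
$T\subset B$ and Weyl group $W$. To $w\in W$ and to a regular element
$t\in T$ one attaches the {\sl Lusztig variety}
$$
Y_w(t)=\{gB\in G/B~\vert~g^{-1}tg\in\overline{BwB}\},
$$
of dimension $\ell(w)$; see \cite{L}, \cite{BHL}. The regular semisimple
Hessenberg varieties of type $A$ are of this form. So is the toric
variety of the $W$-permutahedron, which is obtained when $w$ is a
Coxeter element.
\smallskip

The cohomology class of $Y_w(t)$ is a sum of classes of Richardson
varieties, by Anderson and Tymoczko \cite{AT} for Hessenberg varieties
and by Kim \cite{Ki} in general. Knutson, Sanchez and Sherman-Bennett
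\cite{KSS} explained this by a flat degeneration. After replacing $w$ by
its inverse, the components of their special fiber are indexed by the
Bruhat intervals $[u,uw]$ such that $\ell(uw)=\ell(u)+\ell(w)$. Let
$\cP(w)$ be the poset of all subintervals of these.
\smallskip

Two problems are left open in \cite{KSS}. The first concerns the class
of $Y_w(t)$ in $K$-theory, which is a combination of Richardson classes
with coefficients given by the M\"obius function of $\cP(w)$. A closed
form of this function is the object of a conjecture in
\cite[\S2]{KSS}, and is obtained there for Coxeter elements. The second
concerns a Coxeter element $c$. The polytopes of the intervals $[u,uc]$
then subdivide the permutahedron, generalizing a decomposition of Harada,
Horiguchi, Masuda and Park \cite{HHMP}. This subdivision is shown in
\cite{KSS} to be regular in types $A$, $B$ and $C$, the other types
remaining open. We solve both problems.
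\smallskip

To each Bruhat interval $[y,z]$ we attach its {\sl type}: the least
$v\in W$ such that $z\leq y*v$, where $*$ is the Demazure product. Then
$\cP(w)$ consists of the intervals of type at most $w$. The chains
contained in these intervals form a simplicial complex. We show that its
connected components are shellable balls, and that its boundary comes
from the intervals of type smaller than $w$ (Theorems \ref{shell} and
\ref{ball}). This holds for all finite Coxeter groups. For a Weyl group,
it implies that the totally nonnegative part of the degenerate Lusztig
variety is a disjoint union of closed balls (Corollary \ref{tnn}).
\smallskip

It follows that the M\"obius function is $\pm1$ on the intervals of type
$w$, and vanishes on all others (Theorem \ref{mob}). The resulting
formula for the class of $Y_w(t)$ holds in $T$-equivariant $K$-theory,
in any characteristic (Theorem \ref{class}).
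\smallskip

As for the permutahedron with vertices $v\lambda$ ($v\in W$), we show
that its subdivision attached to $c$ is induced by the heights
$$
\sum_{\alpha>0}\hgt(\alpha)\,\vert\langle v\lambda,\alpha^\vee\rangle\vert
+2\hgt(v\lambda^c).
$$
Here the weight $\lambda^c$ is read off from $\lambda$ and from the
orientation of the Dynkin diagram defined by $c$ (Theorem \ref{reg}).
\smallskip

Our shelling is assembled from the lexicographic shellings of Bj\"orner
and Wachs \cite{BW1}. The main point is to control the way in which each
$[u,uw]$ meets the preceding intervals. To pass to $K$-theory, we use
the formula of Brion and Polo \cite{BP} for the class of the diagonal of
$G/B$. The heights are the valuations of the extremal Pl\"ucker
coordinates of a point of $Y_c(t)$ over the field of Puiseux series.
That valuations of coordinates govern the limits of a torus orbit is a
classical principle, see \cite{KSZ}; we compute them by a reduction to
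rank two. This last argument needs the group $G$, so that it says
nothing about non-crystallographic Coxeter groups.

\section{The type of a Bruhat interval}

We first fix notation and collect some facts on the Bruhat order, for
which we refer to \cite[Chap. 2]{BB}.

Let $(W,S)$ be a finite Coxeter system, with length function $\ell$ and
Bruhat order $\leq$. We write $x\lessdot y$ if $x<y$ and
$\ell(y)=\ell(x)+1$. In that case $x$ is obtained from any given reduced
word of $y$ by deleting one letter, whose position is unique. Intervals
$[y,z]$ are always assumed to be non-empty. They are graded by $\ell$,
those of length two have four elements, and the M\"obius function of $W$
is $\mu(y,z)=(-1)^{\ell(z)-\ell(y)}$.

A product $uw$ is {\it reduced} if $\ell(uw)=\ell(u)+\ell(w)$. The
{\it Demazure product} is the associative product $*$ on $W$, with unit
$1$, such that
$$
s*v=\max(v,sv),\qquad v*s=\max(v,vs)\qquad(s\in S,~v\in W).
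$$
It agrees with the usual product when the latter is reduced. By the
lifting property, it is order preserving in each variable. Multiplying
one letter at a time, we see that for all $u,w\in W$ there exist
$u'\leq u$ and $w'\leq w$ such that
\begin{equation}\label{red}
u*w=u'w=uw',\quad\text{both products being reduced.}
\end{equation}

\begin{lemma}\label{least}
Let $y,z,w\in W$. The set $\{v\in W~\vert~z\leq y*v\}$ has a least
element $\tau(y,z)$, and the set $\{u\in W~\vert~z\leq u*w\}$ has a
least element $\sigma_w(z)$.
\end{lemma}

\begin{proof}
By the lifting property, $z\leq s*v$ holds if and only if
$\min(z,sz)\leq v$. The first assertion follows by applying this to the
successive letters of a reduced word of $y$. The second one is
symmetric.
\end{proof}

We call $\tau(y,z)$ the {\it type} of the interval $[y,z]$. Now fix
$w\in W$, and set
$$
U(w):=\{u\in W~\vert~uw\text{ is reduced}\}.
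$$
Let $\cP(w)$ be the set of intervals contained in $[u,uw]$ for some
$u\in U(w)$, ordered by inclusion. (In \cite{KSS} this poset is attached
to $w^{-1}$.)

\begin{lemma}\label{type}
(i) $\sigma_w(z)\in U(w)$ for all $z\in W$.

\noindent
(ii) An interval $[y,z]$ belongs to $\cP(w)$ if and only if
$z\leq y*w$, that is, $\tau(y,z)\leq w$.
\end{lemma}

\begin{proof}
Set $u=\sigma_w(z)$. By (\ref{red}) we have $u*w=u'*w$ for some
$u'\in U(w)$ with $u'\leq u$, and $u'=u$ by minimality. This proves (i).
If $z\leq y*w$, then $u\leq y$, so that $[y,z]\subseteq[u,uw]$.
Conversely, if $[y,z]\subseteq[x,xw]$ with $x\in U(w)$, then
$z\leq x*w\leq y*w$.
\end{proof}

Let $K(w)$ be the union of the order complexes of the closed intervals
$[u,uw]$, $u\in U(w)$. This simplicial complex has vertex set $W$, and
it is pure of dimension $\ell(w)$. Define the type of a non-empty chain
of $W$ to be that of the interval bounded by its extreme elements. By
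Lemma \ref{type}, the non-empty faces of $K(w)$ are the chains of type
at most $w$. In particular, $K(v)\subseteq K(w)$ if $v\leq w$.

Let $J=\{s\in S~\vert~s\leq w\}$ be the {\it support} of $w$, and $W_J$
the subgroup that it generates.

\begin{lemma}\label{comp}
$K(w)$ is the disjoint union of its restrictions to the cosets $xW_J$.
Each of them is isomorphic to the complex attached to $w$ in the Coxeter
group $W_J$.
\end{lemma}

\begin{proof}
The projection $W\to W/W_J$ is order preserving and $y*w\in yW_J$. Hence
$y\leq z\leq y*w$ implies $z\in yW_J$. If $x$ is the minimal element of
its coset, then $v\mapsto xv$ is an isomorphism of posets
$W_J\to xW_J$, and $(xv)*w=x(v*w)$.
\end{proof}

\section{The complexes $K(w)$ are unions of balls}

In this section we set $d:=\ell(w)$ and $\sigma:=\sigma_w$.

We will need the labelling of chains introduced in \cite{BW1}, see also
\cite[\S2.7]{BB}. Fix a reduced word of some $x_0\in W$. Along a
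saturated chain $x_0\gtrdot x_1\gtrdot\cdots\gtrdot x_k$, letters of this
word are deleted one at a time. Let $l_i$ be the position, in the
original word, of the letter deleted in passing from $x_{i-1}$ to $x_i$.
The labels $l_1,\ldots,l_k$ determine the chain, and they have the
following property.
\smallskip

\noindent
(L) {\it Given $x_0\gtrdot\cdots\gtrdot x_i$ and $x\leq x_i$, there is
exactly one saturated continuation from $x_i$ down to $x$ whose labels
increase. Its sequence of labels is lexicographically smaller than that
of any other continuation down to $x$.}

\begin{theorem}\label{shell}
If $w\neq1$ has support $S$, then $K(w)$ is shellable.
\end{theorem}

\begin{proof}
A facet of $K(w)$ is a chain
$$
F=\{uw=x_0\gtrdot x_1\gtrdot\cdots\gtrdot x_d=u\}
$$
where $u\in U(w)$; we call $u$ the {\it base} of $F$. For each $u$,
choose a reduced word of $u$ and append to it a reduced word of $w$. We
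use the resulting word of $uw$ to label the facets with base $u$. Choose
also a total order on $U(w)$ which refines the Bruhat order; it begins
with $1$. We order the facets according to their bases, and the facets
with a given base lexicographically.

Call $x_i$ a {\it descent} of $F$ if $0<i<d$ and $l_i>l_{i+1}$. Let
$R(F)$ be the set of descents of $F$, to which we add $x_0$ if
$l_1\leq\ell(u)$. Our order is a shelling as soon as the following two
assertions hold:
\smallskip

\noindent
(a) for any $x\in R(F)$, the face $F\setminus\{x\}$ is contained in a
facet preceding $F$;

\noindent
(b) no facet preceding $F$ contains $R(F)$.
\smallskip

We check (a). If $x_i$ is a descent, replace it by the middle element of
the increasing continuation from $x_{i-1}$ to $x_{i+1}$. By (L), this
gives an earlier facet with base $u$. If $l_1\leq\ell(u)$, then
$x_1=u'w$ where $u'\in U(w)$ and $u'\lessdot u$. Thus
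$(F\setminus\{x_0\})\cup\{u'\}$ is a facet with base $u'$, and it
precedes $F$.

For (b) we use the following variant of the chain property of
generalized quotients \cite{BW2}.

\begin{lemma}\label{cover}
Let $u',u\in U(w)$ with $u'<u$. There exists $u''\in U(w)$ such that
$u''\lessdot u$ and $u'w\leq u''w$.
\end{lemma}

\begin{proof}
We argue by induction on $\ell(u)$. Choose $s\in S$ such that $su<u$;
then $su\in U(w)$. If $su'>u'$, then $u'\leq su$ by the lifting property,
and we take $u''=su$.

Otherwise $su'\in U(w)$ and $su'<su$. By induction, $su'w\leq xw$ for
some $x\in U(w)$ with $x\lessdot su$. Hence
$$
u'w=s*(su'w)\leq s*(xw).
$$
If $s*(xw)=xw$, then $u'w\leq xw\leq suw$ and we take again $u''=su$. In
the remaining case, $\ell(sxw)=1+\ell(x)+\ell(w)$. Then $sx\in U(w)$ has
length $\ell(u)-1$, and $sx=s*x\leq s*(su)=u$. So we may take $u''=sx$.
\end{proof}

We now prove (b). Let $F'\neq F$ be a facet containing $R(F)$; we must
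show that $F$ precedes $F'$.

Assume first that $F'$ has base $u$. The descents cut $F$ into segments
with increasing labels, and $F'$ contains the ends of all these
segments. Applying (L) to the first segment on which $F$ and $F'$ differ,
we see that $F$ precedes $F'$.

Assume next that $F'$ has base $u'\neq u$. There is nothing to prove if
$u=1$. If $u\neq1$, we claim that $R(F)$ contains an element $z$ such
that $\sigma(z)=u$. Since $z\leq u'w$, this will give $u\leq u'$, as
required.

To prove the claim, note that $\sigma(x_i)\leq u$ for all $i$, and that
$\sigma(x_0)=u$ for reasons of length. So we may take $z=x_0$ if
$l_1\leq\ell(u)$. Suppose that $l_1>\ell(u)$. Choose $s\in S$ such that
$us<u$. As $s\leq w$, we have $u=(us)*s\leq(us)*w$, whence
$\sigma(x_d)=\sigma(u)<u$. Let $k\geq1$ be the smallest index such that
$\sigma(x_k)<u$. By Lemmas \ref{type}(i) and \ref{cover},
$$
x_k\leq\sigma(x_k)w\leq u''w
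$$
for some $u''\in U(w)$ with $u''\lessdot u$. A saturated chain from
$x_0$ to $x_k$ through $u''w$ has its first label at most $\ell(u)$,
hence smaller than $l_1$. By (L), the sequence $l_1,\ldots,l_k$ is not
increasing. Thus $F$ has a descent $x_i$ with $i<k$, and
$\sigma(x_i)=u$ by the choice of $k$.
\end{proof}

\begin{theorem}\label{ball}
Let $w\in W$ have support $J$. Then $K(w)$ is a disjoint union of
$\vert W/W_J\vert$ shellable piecewise linear balls of dimension
$\ell(w)$, and
$$
\partial K(w)=\bigcup_{v<w}K(v).
$$
Equivalently, the interior faces of $K(w)$ are the chains of type $w$.
\end{theorem}

\begin{proof}
The case where $w=1$ is clear. By Lemma \ref{comp}, whose isomorphisms
preserve types, we may assume that $J=S$ and $w\neq1$. We show that a
face $E$ of dimension $d-1$ lies in exactly two facets if its type is
$w$, and in exactly one facet otherwise. Let $y$ and $z$ be the least
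and greatest elements of $E$.

If $\ell(z)-\ell(y)=d$, then $y\in U(w)$ and $z=yw$. The type is $w$ for
reasons of length. The chain $E$ has one gap, an interval of length two,
which can be filled in two ways.

Otherwise $\ell(z)-\ell(y)=d-1$ and $E$ is saturated. A facet containing
$E$ is obtained either by adding $yw$ at the top, which requires
$y\in U(w)$, or by adding $zw^{-1}$ at the bottom, which requires
$zw^{-1}\in U(w)$ and $zw^{-1}\lessdot y$. At least one of these is
possible, since $K(w)$ is pure.

Suppose that $y\notin U(w)$. Then $E$ lies in one facet. Moreover,
(\ref{red}) gives $y*w=y*v$ with $v<w$, so that $\tau(y,z)<w$.

Suppose that $y\in U(w)$. Then $z\lessdot yw$, and we may add $yw$ to
$E$. The element $z$ is obtained by deleting a unique letter from a
reduced word of $y$ followed by a reduced word of $w$. We may add
$zw^{-1}$ to $E$ exactly when this letter belongs to $y$. On the other
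hand, by (\ref{red}), we have $\tau(y,z)<w$ exactly when $z\leq yv$ for
some reduced product $yv$ with $v<w$. Comparing lengths, this means that
$z=yv$ with $v\lessdot w$, that is, the deleted letter belongs to $w$.
This proves our assertion on $E$.

The faces of dimension $d-1$ and of type smaller than $w$ are the facets
of the complexes $K(v)$, $v\lessdot w$. In particular, such faces exist,
and they generate $\bigcup_{v<w}K(v)$. Now a shellable complex in which
each face of codimension one lies in at most two facets, and some such
face lies in only one, is a piecewise linear ball. Its boundary is
generated by the faces of the latter kind (\cite{DK}, see also
\cite[\S A2.4]{BB}). We conclude by Theorem \ref{shell}.
\end{proof}

Following \cite[\S2]{KSS}, let $\tilde\mu_w$ be the unique function on
$\cP(w)$ such that
\begin{equation}\label{defmu}
\sum_{I'\in\cP(w),\;I'\supseteq I}\tilde\mu_w(I')=1
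\qquad\text{for all }I\in\cP(w).
\end{equation}

\begin{theorem}\label{mob}
For any $w\in W$ and $[y,z]\in\cP(w)$, we have
$$
\tilde\mu_w([y,z])=
\begin{cases}
(-1)^{\ell(w)-\ell(z)+\ell(y)}&\text{if }\tau(y,z)=w,\\
0&\text{otherwise.}
\end{cases}
$$
\end{theorem}

\begin{proof}
For any non-empty face $E$ of $K(w)$, we have
\begin{equation}\label{euler}
\sum_{E'\supseteq E,\;E'\text{ interior}}(-1)^{d-\dim E'}=1.
\end{equation}
Indeed, let $L$ be the link of $E$, and $e=d-\dim E-1$ its dimension. If
$E$ is interior, then $L$ is a sphere and the sum equals
$(-1)^e\tilde\chi(L)$, where $\tilde\chi$ is the reduced Euler
characteristic. Otherwise $L$ is a ball and the sum equals
$(-1)^e(\tilde\chi(L)-\tilde\chi(\partial L))$. Both numbers are $1$.

Apply (\ref{euler}) to $E=\{y,z\}$, and collect the chains $E'$ according
to their extreme elements $y'\leq z'$. By Theorem \ref{ball}, such a
chain is an interior face if and only if $\tau(y',z')=w$. By Hall's
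formula for the M\"obius function, the sum of $(-1)^{\dim E'}$ over all
chains from $y'$ to $z'$ which contain $y$ and $z$ equals
$$
\mu(y',y)\,\mu(y,z)\,\mu(z,z')=(-1)^{\ell(z')-\ell(y')}.
$$
Thus the function in the statement satisfies (\ref{defmu}).
\end{proof}

\noindent
{\sc Remark.} For $y\leq z$ and $I\subseteq S$, we have
$\tau(y,z)\in W_I$ if and only if $[y,z]\subseteq yW_I$. One implication
was seen in the proof of Lemma \ref{comp}. For the other, note that
$y*w_I$ is the greatest element of $yW_I$, where $w_I$ is the longest
element of $W_I$. Now an element $v$ below a Coxeter element $c$ differs
from $c$ exactly when it lies in a proper $W_I$. So $\tilde\mu_c$ is
supported on those intervals of $\cP(c)$ which lie in no coset of a
proper parabolic subgroup. This is the case treated in \cite{KSS}.

\section{The class of a Lusztig variety}

Let $G$ be a simply connected semisimple group over an algebraically
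closed field. Let $B$ and $B^-$ be opposite Borel subgroups with common
torus $T$, and let $W$ be the Weyl group. For $y,z\in W$, we set
$$
X_z:=\overline{BzB}/B,\qquad X^y:=\overline{B^-yB}/B,\qquad
R_{y,z}:=X^y\cap X_z.
$$
The intersection $R_{y,z}$ is empty unless $y\leq z$. In that case it is
reduced and irreducible of dimension $\ell(z)-\ell(y)$, and its
$T$-fixed points are indexed by $[y,z]$; see \cite[\S1]{BL}. Let
$$
Z_w:=\bigcup_{u\in U(w)}R_{u,uw}=\bigcup_{[y,z]\in\cP(w)}R_{y,z}.
$$
This is the special fiber of the degeneration of \cite{KSS}, for
$Y_{w^{-1}}(t)=Y_w(t^{-1})$. Theorem \ref{ball} describes its totally
nonnegative part, when the ground field is $\mC$.

\begin{corollary}\label{tnn}
$Z_w\cap(G/B)_{\geq0}$ is homeomorphic to a disjoint union of
$\vert W/W_J\vert$ closed balls of dimension $\ell(w)$.
\end{corollary}

\begin{proof}
By \cite{GKL}, the sets $R_{y,z}\cap(G/B)_{\geq0}$ are the closed cells
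of a regular CW complex, whose face poset is the poset of Bruhat
intervals. Thus $Z_w\cap(G/B)_{\geq0}$ is homeomorphic to the order
complex of $\cP(w)$. By \cite{W}, sending $[y,z]$ to the midpoint of $y$
and $z$ realizes the order complex of the poset of all intervals as a
subdivision of the order complex of $W$. A chain of intervals is carried
by the chain of their ends. Hence the order complex of $\cP(w)$
subdivides $K(w)$.
\end{proof}

We return to an arbitrary ground field. Consider the variety
$$
\Omega_w:=\{(gB,hB)\in G/B\times G/B~\vert~g^{-1}h\in\overline{BwB}\}.
$$
It is a locally trivial bundle over the first factor, with fiber $X_w$.
In particular, it is Cohen-Macaulay. For $t\in T$, we give $Y_w(t)$ its
scheme structure as the preimage of $\Omega_w$ under the $T$-equivariant
closed immersion
$$
\gamma_t:G/B\to G/B\times G/B,\qquad x\mapsto(x,tx).
$$
If $t$ is regular, then $Y_w(t)$ is reduced of dimension $\ell(w)$, see
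\cite{L}, \cite{BHL}. We write $[V]$ for the class in $T$-equivariant
$K$-theory of the structure sheaf of a $T$-stable closed subscheme $V$.

\begin{theorem}\label{class}
Let $t\in T$ be such that $Y_w(t)$ has dimension $\ell(w)$, for instance
a regular element. Then we have in $K^T(G/B)$:
$$
[Y_w(t)]=\sum_{y\leq z,\;\tau(y,z)=w}
(-1)^{\ell(w)-\ell(z)+\ell(y)}\,[R_{y,z}].
$$
\end{theorem}

\begin{proof}
Let $\xi_z$ (resp. $\xi^y$) be the class of the ideal sheaf of the
boundary in $X_z$ (resp. $X^y$), so that
$$
[X_z]=\sum_{z'\leq z}\xi_{z'},\qquad[X^y]=\sum_{y'\geq y}\xi^{y'}.
$$
Since $X^y$ and $X_z$ are Cohen-Macaulay and meet properly, we have
$[X^y]\,[X_z]=[R_{y,z}]$. By M\"obius inversion, $\xi^y\xi_z=0$ unless
$y\leq z$. Therefore,
\begin{equation}\label{rich}
[R_{y,z}]=\sum_{[y',z']\subseteq[y,z]}\xi^{y'}\xi_{z'}.
\end{equation}

By \cite[\S6]{BP}, the class of the diagonal $\Omega_1$ in
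$K^T(G/B\times G/B)$ is $\sum_{y\in W}\xi^y\boxtimes[X_y]$. For
$s\in S$, let $\pi_s$ be the corresponding projective line fibration of
$G/B$. One has $\pi_s^*R\pi_{s*}\cO_{X_v}=\cO_{X_{v*s}}$ for all
$v\in W$, see \cite[\S3.3]{BK}. So the operator $\pi_s^*\pi_{s*}$,
applied to the second factor, maps $\xi^y\boxtimes[X_v]$ to
$\xi^y\boxtimes[X_{v*s}]$, and $[\Omega_v]$ to $[\Omega_{v*s}]$. It
follows that
$$
[\Omega_w]=\sum_{y\in W}\xi^y\boxtimes[X_{y*w}].
$$

By our assumption, the graph of $t$ meets the Cohen-Macaulay variety
$\Omega_w$ properly. Thus its local equations form a regular sequence on
$\Omega_w$, and $[Y_w(t)]=\gamma_t^*[\Omega_w]$. As $t$ stabilizes all
Schubert varieties, we obtain
$$
[Y_w(t)]=\sum_{y\in W}\xi^y\,[X_{y*w}]
=\sum_{y\leq z\leq y*w}\xi^y\xi_z=\sum_{[y,z]\in\cP(w)}\xi^y\xi_z.
$$
By (\ref{defmu}) and (\ref{rich}), the last sum equals
$\sum_{[y,z]\in\cP(w)}\tilde\mu_w([y,z])\,[R_{y,z}]$. It remains to
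apply Theorem \ref{mob}.
\end{proof}

\section{The subdivisions of the permutahedron are regular}

In this section the ground field is $\mC$. Let $c$ be a Coxeter element;
we number the simple reflections so that $c=s_1\cdots s_r$. Let
$\alpha_1,\ldots,\alpha_r$ be the simple roots, and
$\omega_1,\ldots,\omega_r$ the fundamental weights. Let $\hgt$ be the
linear form on weights such that $\hgt(\alpha_i)=1$ for all $i$. As the
Dynkin diagram is a forest, we may choose integers $d_1,\ldots,d_r$ such
that
$$
d_i=d_j+1\quad\text{whenever $i$ and $j$ are adjacent and $j<i$.}
$$
Fix $\lambda=\sum_j\lambda_j\omega_j$ with real coefficients
$\lambda_j>0$. Set $\lambda^c:=\sum_jd_j\lambda_j\omega_j$ and
\begin{equation}\label{height}
h(v):=\sum_{\alpha>0}\hgt(\alpha)\,
\vert\langle v\lambda,\alpha^\vee\rangle\vert+2\hgt(v\lambda^c)
\qquad(v\in W).
\end{equation}

For $M\subseteq W$, let $\Pi(M)$ be the convex hull of $M\lambda$; then
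$\Pi(W)$ is the permutahedron. For a real coweight $\eta$, let $M_\eta$
be the set of those $v\in W$ where $h(v)+\langle v\lambda,\eta\rangle$
is minimal. The polytopes $\Pi(M_\eta)$ are the cells of a polyhedral
subdivision of $\Pi(W)$, the {\it regular subdivision} induced by $h$.

\begin{theorem}\label{reg}
The maximal cells of the regular subdivision induced by $h$ are exactly
the polytopes $\Pi([u,uc])$, where $u\in U(c)$.
\end{theorem}

\begin{proof}
Let $k$ be the field of Puiseux series in a variable $\varepsilon$, with
valuation $\nu$. Any $k$-point of $G/B$ has a limit in $(G/B)(\mC)$ as
$\varepsilon\to0$. Let $t\in T(k)$ be defined by
$\chi(t)=\varepsilon^{\hgt(\chi)}$ for all weights $\chi$. Let $U^-$ be
the unipotent radical of $B^-$. We first locate the limits of points of
Lusztig varieties; compare \cite[\S2]{KSS}.

\begin{lemma}\label{limit}
For any $w\in W$, the limit of a $k$-point of $Y_w(t)$ lies in $Z_w$.
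\end{lemma}

\begin{proof}
Let $q$ be such a point, with limit $x\in B^-yB/B$. The action map
identifies $(U^-\cap yU^-y^{-1})\times ByB/B$ with the open neighborhood
$yU^-B/B$ of $x$. Hence $q=nq'$, where $n$ is a point of $U^-$ over the
valuation ring and $q'\in X_y(k)$. Now $t^{-1}nt$ has limit $1$, so that
$t^{-1}q=(t^{-1}nt)\,t^{-1}q'$ has its limit $x'$ in $X_y$. Since
$(t^{-1}q,q)\in\Omega_w$, we have $(x',x)\in\Omega_w$, and hence
$x\in X_{y*w}$. Thus $x\in R_{y,y*w}$, which is contained in $Z_w$ by
Lemma \ref{type}.
\end{proof}

Next we introduce coordinates. Let $e_j$ be a highest weight vector of
the simple module $V(\omega_j)$, and choose representatives
$\dot v\in G(\mC)$ of the elements of $W$. Given $g\in G(k)$, let
$p_j(v)$ be the coefficient of $e_j$ in $\dot v^{-1}ge_j$. We write
$\doteq$ for equality up to a factor in $\mC^*$; up to such a factor,
$p_j(v)$ only depends on $v\omega_j$. Recall that $gB\in vU^-B/B$ if and
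only if $p_j(v)\neq0$ for all $j$.

For $i\neq j$, we set $m:=-\langle\alpha_j,\alpha_i^\vee\rangle$. We also
set $\delta:=1$ if $j<i$, and $\delta:=0$ if $i<j$.

\begin{lemma}\label{ranktwo}
If $gB\in Y_c(t)\cap vU^-B/B$, then we have for $i\neq j$:
$$
p_j(vs_is_j)\doteq
\frac{1-(v\alpha_j)(t)}{1-(vs_i\alpha_j)(t)}\;(v\alpha_i)(t)^{m\delta}\;
p_j(vs_j)\left(\frac{p_i(vs_i)}{p_i(v)}\right)^m.
$$
\end{lemma}

\begin{proof}
We may assume that $g=\dot vn$ with $n\in U^-(k)$; then $p_l(v)=1$ for
all $l$. Set $t':=\dot v^{-1}t\dot v$ and $n':=t'^{-1}nt'$. The
assumption that $gB\in Y_c(t)$ means that $n'^{-1}n$ lies in
$U^-\cap\overline{BcB}$.

Let $f_l$ be a root vector for $-\alpha_l$, and $y_l(a):=\exp(af_l)$.
The variety $U^-\cap\overline{BcB}$ is open in $X_c$, hence irreducible
of dimension $r$. It contains all products $y_1(a_1)\cdots y_r(a_r)$,
and these form a closed subvariety of $U^-$ of dimension $r$. Therefore,
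\begin{equation}\label{twist}
n=n'\,y_1(a_1)\cdots y_r(a_r)
\end{equation}
for some $a_1,\ldots,a_r\in k$. Let $y_i(b)$ be the image of $n$ under
the projection of $U^-$ onto the root subgroup of $-\alpha_i$, and set
$\theta:=\alpha_i(t')$. Then $b\doteq p_i(vs_i)$. The image of $n'$ is
$y_i(\theta b)$, so that $b=\theta b+a_i$.

In $V(\omega_j)$, the vectors
$$
z_l:=\frac{1}{l!}\,f_i^lf_je_j\qquad(0\leq l\leq m)
$$
span the weight spaces of weights $\omega_j-\alpha_j-l\alpha_i$. The
weights of $z_0$ and $z_m$ are $s_j\omega_j$ and $s_is_j\omega_j$. The
weight spaces other than those of $e_j,z_0,\ldots,z_m$ span a
$B^-$-submodule, and we compute in the quotient. There, the span of the
$z_l$ is stable under $U^-$, which acts on it through the above
projection. Write
$$
ne_j=e_j+\sum_l\zeta_lz_l,\qquad
n'e_j=e_j+\sum_l\beta_l\zeta_lz_l,
$$
where $\beta_l=(\alpha_j+l\alpha_i)(t')$. The product
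$y_1(a_1)\cdots y_r(a_r)$ maps $e_j$ to $e_j+a_jz_0$ if $j<i$, and to
$e_j+a_jy_i(a_i)z_0$ if $i<j$. In both cases, (\ref{twist}) yields
$$
ne_j=n'e_j+a_j\,y_i(\theta^\delta b)z_0.
$$
Taking the coefficients of $z_0$ and $z_m$, we obtain
$$
(1-\beta_0)\zeta_0=a_j,\qquad(1-\beta_m)\zeta_m=a_j(\theta^\delta b)^m.
$$
This is the desired relation, since $\zeta_0\doteq p_j(vs_j)$,
$\zeta_m\doteq p_j(vs_is_j)$ and $\alpha_j+m\alpha_i=s_i\alpha_j$.
\end{proof}

No root takes the value $1$ at $t$. Solving step by step along the
descending central series of $U^-$, we thus find $g\in U^-(k)$ such that
$$
t^{-1}g^{-1}tg=y_1(1)\cdots y_r(1).
$$
Then $gB\in Y_c(t)$. For $v=1$, all $p_j(v)$ and $p_j(vs_j)$ are
non-zero. By Lemma \ref{ranktwo}, this property passes from $v$ to
$vs_i$, so that it holds for all $v$. We may therefore set
$\varphi_j(v):=\nu(p_j(v))$. Set also
$$
H(\chi):=\sum_{\alpha>0}\hgt(\alpha)\,
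\vert\langle\chi,\alpha^\vee\rangle\vert,\qquad
h_j(v):=H(v\omega_j)+2d_j\hgt(v\omega_j).
$$
As $H$ is linear on each Weyl chamber, we have $h=\sum_j\lambda_jh_j$.

\begin{lemma}\label{val}
There exist a rational coweight $\eta_0$ and constants $\kappa_j$ such
that
$$
4\varphi_j(v)=h_j(v)+\langle v\omega_j,\eta_0\rangle+\kappa_j
$$
for all $j$ and all $v\in W$.
\end{lemma}

\begin{proof}
Consider families $\psi=(\psi_j)$ of functions on $W$, where $\psi_j(v)$
only depends on $v\omega_j$. For $i\neq j$, set
$$
\Delta_{ij}\psi(v):=\psi_j(vs_is_j)-\psi_j(vs_j)
-m\bigl(\psi_i(vs_i)-\psi_i(v)\bigr).
$$
Since
\begin{equation}\label{lin}
s_is_j\omega_j-s_j\omega_j=-m\alpha_i=m(s_i\omega_i-\omega_i),
\end{equation}
the $\Delta_{ij}$ vanish on all families of the form
$\psi_j(v)=\langle v\omega_j,\eta\rangle+\kappa_j$. Conversely, any
family killed by all $\Delta_{ij}$ has this form. Indeed, after
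subtracting such a family, we may assume that $\psi_j(v)=\psi_j(vs_j)=0$
for all $j$ when $v=1$; and this property passes from $v$ to $vs_i$. So
it suffices to show that $4\varphi$ and $(h_j)$ have the same image under
each $\Delta_{ij}$.

Set $A:=\hgt(v\alpha_j)$, $C:=\hgt(v\alpha_i)$ and
$A':=\hgt(vs_i\alpha_j)=A+mC$. For any root $\beta$, we have
$\nu(1-\beta(t))=\min(0,\hgt\beta)$. Thus Lemma \ref{ranktwo} gives
$$
\Delta_{ij}\varphi(v)=\min(0,A)-\min(0,A')+m\delta C
=\tfrac12\bigl(\vert A'\vert-\vert A\vert\bigr)
+m\bigl(\delta-\tfrac12\bigr)C.
$$

On the other hand, we have for any weight $\chi$:
$$
H(v\chi)=\sum_{\beta>0}\vert\hgt(v\beta)\vert\,
\langle\chi,\beta^\vee\rangle
+2\sum_{\beta>0}\vert\hgt(v\beta)\vert\,
\max(0,-\langle\chi,\beta^\vee\rangle).
$$
The first sum is linear in $\chi$, and contributes nothing to
$\Delta_{ij}$ by (\ref{lin}). The second sum equals
$$
0,\qquad\vert C\vert,\qquad\vert A\vert,\qquad m\vert C\vert+\vert A'\vert
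$$
for $\chi=\omega_i$, $s_i\omega_i$, $s_j\omega_j$, $s_is_j\omega_j$
respectively. (In the last case only $\beta=\alpha_i$ and
$\beta=s_i\alpha_j$ can contribute, with pairings $-m$ and $-1$.) Hence
the terms $H(v\omega_j)$ contribute $2(\vert A'\vert-\vert A\vert)$.
Finally, the terms $2d_j\hgt(v\omega_j)$ contribute $2m(d_i-d_j)C$, and
$d_i-d_j=2\delta-1$ whenever $m\neq0$. The total is
$4\Delta_{ij}\varphi(v)$.
\end{proof}

We can now complete the proof of Theorem \ref{reg}. For
$x\in(G/B)(\mC)$, set
$$
M(x):=\{v\in W~\vert~x\in vU^-B/B\}.
$$
This set is not empty, and it indexes the $T$-fixed points of
$\overline{Tx}$. For a real coweight $\eta$, let $M_\eta^j$ be the set of
those $v\in W$ where $h_j(v)+\langle v\omega_j,\eta\rangle$ is minimal.

Assume that $\eta$ is rational. Translating $g$ by a suitable element of
$T(k)$, which preserves $Y_c(t)$, we may arrange that $\eta_0=\eta$ in
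Lemma \ref{val}. Let $x_\eta$ be the limit of the translated point. Its
image in the projectivization of $V(\omega_j)$ has a non-zero extremal
coordinate. Therefore, its non-zero extremal coordinates are those at
which $\varphi_j$ is minimal. It follows that $\bigcap_jM^j_\eta$ equals
$M(x_\eta)$, and in particular is not empty. As all $\lambda_j$ are
positive, we obtain
$$
M_\eta=\bigcap_jM^j_\eta=M(x_\eta).
$$
The conditions on $\eta$ which prescribe the sets
$M^1_\eta,\ldots,M^r_\eta$ are linear equations and inequalities with
rational coefficients. Hence any real coweight gives the same sets as
some rational one. So the cells of our subdivision are the
$\Pi(M(x_\eta))$, and the sets $M(x_\eta)$ do not depend on $\lambda$.

By Lemma \ref{limit}, each $x_\eta$ lies in some $R_{u,uc}$ with
$u\in U(c)$; this variety is irreducible of dimension $r$. If a
non-trivial one-parameter subgroup of $T$ fixes $x_\eta$, then it pairs
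constantly with $M(x_\eta)\omega_j$ for each $j$, and the corresponding
cell is not maximal. Thus, for a maximal cell, $Tx_\eta$ is dense in
$R_{u,uc}$ and $M(x_\eta)=[u,uc]$.

It remains to see that every $u\in U(c)$ occurs. For this we may take
$\lambda$ integral. By Theorem \ref{shell}, any two facets of $K(c)$ are
joined by a sequence of facets in which consecutive ones share a face of
codimension one. So it suffices to show that if $u$ occurs, and a facet
with base $u$ shares such a face $E$ with a facet with base $u'\neq u$,
then $u'$ occurs. By the proof of Theorem \ref{ball}, $E$ is a maximal
chain of an interval $[y,z]$ of length $r-1$ and of type $c$, and
$[u,uc]$, $[u',u'c]$ are the only maximal elements of $\cP(c)$ which
contain $[y,z]$. Now $R_{y,z}$ is a $T$-stable prime divisor in the
toric variety $R_{u,uc}$, so that $\Pi([y,z])$ is a facet of the
polytope $\Pi([u,uc])$. The proper faces of $\Pi(W)$ correspond to the
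cosets of proper parabolic subgroups. By the remark following Theorem
\ref{mob}, none of them contains $\Pi([y,z])$. Hence $\Pi([y,z])$ lies
in a second maximal cell, which can only be $\Pi([u',u'c])$.
\end{proof}

\noindent
{\sc Remark.} In type $A_2$, take $c=s_1s_2$,
$\lambda=\omega_1+\omega_2$ and $(d_1,d_2)=(0,1)$. The values of
(\ref{height}) at $1$, $s_1$, $s_2$, $s_1s_2$, $s_2s_1$, $s_1s_2s_1$ are
$8,7,5,3,5,4$. They cut the hexagon into the two trapezoids attached to
$[1,s_1s_2]$ and $[s_2,s_2s_1s_2]$. These intervals and their
intersection $[s_2,s_1s_2]$ are the three intervals of type $c$, and
Theorem \ref{class} reads
$$
[Y_c(t)]=[R_{1,s_1s_2}]+[R_{s_2,s_2s_1s_2}]-[R_{s_2,s_1s_2}].
$$

\end{document}
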